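\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\pex}{\operatorname{Pex}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\title{The pancyclicity excess of random graphs to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Krivelevich proved that $G(n,p)$ typically has a spanning pancyclic subgraph with $n+(1+o(1))\log_2 n$ edges once $p$ is slightly above the threshold for pancyclicity, and asked whether this holds all the way down to the threshold. We show that it does, and we find the next term. With high probability, at the moment when the random graph process reaches minimum degree two, its sparsest spanning pancyclic subgraph has $n+\log_2 n+(\kappa+o(1))\ln n/\ln\ln n$ edges. The constant $\kappa$ is defined by a deterministic extremal problem and satisfies $1<\kappa\le 37/36$. We also prove a corresponding estimate for every $p$ above the threshold.
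\end{abstract}

\section{Introduction}\label{sec:intro}

An $n$-vertex graph is \emph{pancyclic} if every integer from $3$ to $n$ is the length of one of its cycles. The question of how few edges such a graph can have goes back to Bondy \cite{Bondy}. Alon and Krivelevich \cite{AK} posed it inside an arbitrary host graph, by means of the following parameter.

\begin{defin}
The \emph{pancyclicity excess} $\pex(G)$ of an $n$-vertex graph $G$ is the least $k$ for which $G$ has a spanning pancyclic subgraph with $n+k$ edges. It is infinite if $G$ is not pancyclic.
\end{defin}

For the complete graph, Bondy announced the bounds
\begin{equation}\label{eq:bondy}
\log_2(n-1)-1\le \pex(K_n)\le \log_2 n+\log^* n+O(1).
\end{equation}
The lower bound comes from counting cycles (see Shi \cite{Shi}) and applies to every host graph. A construction giving the upper bound appears in \cite[Chapter 4.5]{GKW}.

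Cooper and Frieze \cite{CF} proved that $G(n,p)$ is pancyclic with high probability whenever
\begin{equation}\label{eq:threshold}
np-\log n-\log\log n\to\infty,
\end{equation}
a condition that is already needed for minimum degree two. (Logarithms with no indicated base are natural.) A theorem of Cooper \cite{Cooper} implies that in this range the excess is typically at most $n/2$. Alon and Krivelevich \cite{AK} reduced this to $(1+o(1))\log_2 n$ for $p\ge p^*$, where $np^*=\log n+\Theta(\log n/\log\log n)$. More precisely, their construction gives $\log_2 n+O(\log n/\log\log\log n)$. They asked whether the excess is $(1+o(1))\log_2 n$ throughout the range \eqref{eq:threshold}. To our knowledge, theirs is the best previous upper bound, and no lower bound beyond \eqref{eq:bondy} has been given that is specific to random graphs.

We answer their question in the hitting time form and determine the second-order term. It is governed by the following extremal problem. Write $r(F)$ for the \emph{rank} of a graph $F$, the dimension of its cycle space over $\mathbb{F}_2$.

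\begin{defin}
For $x>0$, a graph is \emph{$x$-sparse} if each of its subgraphs $J$ satisfies $e(J)\ge x\,(e(J)-v(J))$. For an integer $x\ge2$, let $R(x)$ be the least rank of an $x$-sparse graph with cycles of all lengths $3,\dots,2x$. Set
$$\kappa:=\liminf_{x\to\infty}R(x)/x.$$
\end{defin}

We will see that $R(x)/x$ converges, and that $1.0001\le\kappa\le 37/36$.

\begin{thm}\label{thm:hit}
Let $G$ be the first graph of minimum degree two in the random graph process on $n$ vertices. Then, with high probability,
$$\pex(G)=\log_2 n+(\kappa+o(1))\frac{\log n}{\log\log n}.$$
\end{thm}

\begin{thm}\label{thm:all}
For every $\varepsilon>0$ there is a constant $C$ such that, if $p=p(n)$ satisfies \eqref{eq:threshold} and $G\sim G(n,p)$, then with high probability
$$(\kappa-\varepsilon)\frac{\log n}{\log (np)}-C\ \le\ \pex(G)-\log_2 n\ \le\ (\kappa+\varepsilon)\frac{\log n}{\log (np)}+\log^* n+C.$$
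\end{thm}

Thus the second-order term is $(\kappa+o(1))\log n/\log(np)$ from the threshold onwards, for as long as $np=n^{o(1/\log^* n)}$. In this range a random graph needs more edges than $K_n$ does. On the other hand, if $np\ge n^{\delta}$ for a fixed $\delta>0$, then the upper bound in \eqref{eq:bondy} typically holds in $G(n,p)$ as well. We do not determine the exact value of $\kappa$, nor whether the term $\log^*n$ is necessary.

The lower bound rests on the fact that the small subgraphs of $G(n,p)$ are $x$-sparse with $x\approx\log n/\log(np)$. The short cycles therefore occupy about $\kappa x$ dimensions of the cycle space, and these dimensions are almost useless for producing different lengths of long cycles. The main difficulty in the upper bound is that a graph attaining $R(x)$ may be far from having a Hamilton path, so putting it on a Hamilton cycle could cost $\Theta(x)$ further chords. We arrange for almost all of these chords to serve as binary digits of the lengths of long cycles. They are then paid for by the term $\log_2 n$.

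\paragraph*{Paper structure} Section \ref{sec:prelim} collects notation and quoted results. Section \ref{sec:short} studies $R(x)$. Section \ref{sec:construct} describes a graph $H$ with few edges, and Section \ref{sec:embed} finds it in the random graph. In Section \ref{sec:proof} we check that $H$ is pancyclic, prove the lower bound, and deduce both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

For a graph $G$ we write $v(G)$ and $e(G)$ for its numbers of vertices and edges, $\ex(G):=e(G)-v(G)$, and $\LL(G)$ for its set of cycle lengths. So $r(G)$ is $\ex(G)$ plus the number of components. Intervals of lengths are intervals of integers. For $U\subseteq V(G)$, let $N'_G(U)$ be the set of vertices with a neighbour in $U$, and let $N_G(U):=N'_G(U)\setminus U$. A graph is \emph{$m$-joined} if there is an edge between any two disjoint sets of $m$ vertices. With $T(0)=1$ and $T(i)=2^{T(i-1)}$, we let $\log^*n$ be the least $i$ such that $T(i)\ge n$.

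A path is \emph{bare} if its internal vertices have degree two. To add a \emph{link} to a graph is to join two distinct vertices by a new path whose internal vertices are new. This increases $\ex$ by one.

The following facts about $x$-sparse graphs will be used freely. It is enough to test subgraphs $J$ of minimum degree at least two, since deleting a vertex of degree at most one does not decrease $\ex(J)$. Paths and cycles are $x$-sparse, and so are disjoint unions of $x$-sparse graphs. Finally, adding a link of length at least $x$ keeps a graph $x$-sparse. Indeed, a subgraph $J$ of minimum degree at least two contains all or none of the link's edges, and in the first case removing the link lowers $\ex(J)$ by one and $e(J)$ by at least $x$.

\begin{defin}
A subgraph $S\subseteq G$ is \emph{$(\Delta,m)$-extendable} if its maximum degree is at most $\Delta$ and every $U\subseteq V(G)$ with $1\le|U|\le2m$ satisfies
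$$|N'_G(U)\setminus V(S)|\ge(\Delta-1)|U|-\sum_{u\in U\cap V(S)}(d_S(u)-1).$$
\end{defin}

\subsection{Auxiliary results}

Besides Chernoff's bounds and the symmetric Lov\'asz local lemma (see \cite{AS}), we use four results.

\begin{theorem}[Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem; see \cite{Kahn,KK}]\label{thm:nibble}
For all $k$ and $\eta>0$ there is $\delta>0$ with the following property. Let $f$ be a nonnegative weighting of the edges of a hypergraph whose edges have size at most $k$. Suppose that the edges containing any given vertex have total weight at least $1$, and that those containing any two given distinct vertices have total weight at most $\delta$. Then the vertices can be covered by at most $(1+\eta)\sum_A f(A)$ edges.
\end{theorem}

\begin{theorem}[Biregular graphs of large girth \cite{FLSUW}]\label{thm:girth}
For all $s,t\ge2$ and all $g$ there is a finite bipartite graph of girth greater than $g$ with all degrees equal to $s$ on one side and to $t$ on the other.
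\end{theorem}

\begin{theorem}[Montgomery {\cite[Corollary 3.12]{Mont}}]\label{thm:extend}
Let $\Delta\ge3$, $m\ge1$ and $\ell\ge 2\lceil\log(2m)/\log(\Delta-1)\rceil+1$ be integers. Let $S$ be a $(\Delta,m)$-extendable subgraph of an $m$-joined graph $G$, with $v(S)+\ell\le v(G)-10\Delta m$. If $a,b\in V(S)$ are distinct and have degree at most $\Delta/2$ in $S$, then $G$ has an $a$--$b$ path $P$ of length $\ell$, with interior outside $S$, such that $S\cup P$ is $(\Delta,m)$-extendable.
\end{theorem}

\begin{theorem}[Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov {\cite[Theorem 7.1]{DMMPS}}]\label{thm:ham}
Let $C$ be a sufficiently large constant and let $G$ be a graph on $n\ge3$ vertices. Suppose that $|N_G(U)|\ge C|U|$ whenever $|U|<n/(2C)$, and that there is an edge between any two disjoint sets of size at least $n/(2C)$. Then every two vertices of $G$ are the ends of a Hamilton path.
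\end{theorem}

\section{Short cycles in sparse graphs}\label{sec:short}

We first bound $\kappa$. The lower bound uses the following inequality.

\begin{lem}\label{lem:weight}
Let $x\ge2$ be an integer, and let $F$ be a connected $x$-sparse graph that is the union of a set $\CC$ of cycles. Put
$$\sigma(F):=r(F)-\sum_{C\in\CC}\Big(1-\frac{e(C)}{2x}\Big).$$
Then $\sigma(F)\ge0$ and
$$\sum_{C\in\CC,\ e(C)\le x}\Big(1-\frac{e(C)}{x}\Big)\le 1+2\sigma(F).$$
\end{lem}

\begin{proof}
Give each edge $x-1$ tokens. Since $(x-1)e(J)\le x\,v(J)$ for all $J\subseteq F$, Hall's theorem lets us send each token to an end of its edge so that no vertex receives more than $x$ tokens. By K\"onig's edge colouring theorem, the tokens can be coloured with $x$ colours so that tokens sharing an edge or a vertex get different colours. Let $X_i$ be the set of edges with no token of colour $i$. The sets $X_1,\dots,X_x$ partition $E(F)$. The tokens of colour $i$ match the edges of $F-X_i$ to distinct ends, so each component of $F-X_i$ has at most one cycle.

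Fix $X=X_i$ and let $V_1,\dots,V_c$ be the vertex sets of the components of $F-X$. At most $c$ cycles avoid $X$, so
\begin{equation}\label{eq:S}
\sum_{C\in\CC,\ e(C)\le x}(1-|E(C)\cap X|)\le c.
\end{equation}
We claim also that
\begin{equation}\label{eq:W}
\sum_{C\in\CC}\Big(1-\frac{|E(C)\cap X|}{2}\Big)\le r(F)-\frac{c-1}{2}.
\end{equation}
Call an edge \emph{crossing} if it joins two different sets $V_j$. After each $V_j$ is contracted, the crossing edges form a connected multigraph of some rank $q$. There are then $c-1+q$ crossing edges, and $r(F)=q+\sum_j r(F[V_j])$.

In a graph with at most one cycle, two vertices are joined by at most two paths. Hence each edge of $X$ inside $V_j$ lies on at most two cycles with no other edge of $X$. It follows that the cycles inside $V_j$ contribute at most $r(F[V_j]-X)+|X\cap E(F[V_j])|=r(F[V_j])$ to the sum in \eqref{eq:W}.

Every remaining cycle has at least two crossing edges, so its contribution is nonpositive. Among these cycles choose a minimal family covering all crossing edges. Each member has a crossing edge that lies in no other member. Their images in the cycle space of the contracted multigraph are therefore independent, and there are at most $q$ of them. Together they contribute at most $q-(c-1+q)/2\le q-(c-1)/2$. This proves \eqref{eq:W}.

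Now average \eqref{eq:S} and \eqref{eq:W} over $i$. The average of $|E(C)\cap X_i|$ is $e(C)/x$. If $\bar c\ge1$ is the average of $c$, then \eqref{eq:W} gives $\sigma(F)\ge(\bar c-1)/2$, and \eqref{eq:S} bounds the sum in the statement by $\bar c$.
\end{proof}

\begin{prop}\label{prop:kappa}
We have $1.0001\le\kappa\le37/36$.
\end{prop}

\begin{proof}
\emph{Lower bound.} We may assume that a graph attaining $R=R(x)$ is the union of a set of cycles, one of each length $3,\dots,2x$. Apply Lemma \ref{lem:weight} to each component $F$, and let $\sigma=\sum_F\sigma(F)$. Then $R=x+\sigma+O(1)$. Suppose for a contradiction that $x$ is large and $\sigma\le10^{-4}x$.

Let $n_1$ be the number of components of rank one, and let $r_3$ be the total rank of the components of rank at least three. The former are cycles of distinct lengths, so $\sigma\ge n_1^2/(4x)$ and $n_1\le0.02x$. The number of components is at most $R/2+n_1/2-r_3/6$. Summing the second inequality of the lemma gives $x/2-O(1)\le R/2+n_1/2-r_3/6+2\sigma$, and hence
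\begin{equation}\label{eq:r3}
r_3\le 3n_1+15\sigma+O(1)\le 0.0615x+O(1).
\end{equation}

Next give the chosen cycle of length $\ell$ the weight $1-\ell/(2x)\ge0$, and call it long if $\ell\ge3x/2$. The long cycles have total weight $x/16+O(1)$. By the lemma, at most $r_3$ of this weight lies in components of rank at least three. Let $F$ be a component of rank at most two containing a long cycle. It has at most three cycles, so its long cycles weigh at most $3/4$ in total. If $F$ contains at most $r(F)$ chosen cycles, then $\sigma(F)\ge3/4$. Otherwise $F$ is a theta graph with all three cycles chosen, and $\sigma(F)=e(F)/x-1\ge1/2$. Consequently $r_3\ge x/16-3\sigma/2-O(1)\ge0.0623x-O(1)$, contradicting \eqref{eq:r3}.

\emph{Upper bound.} Let $x=9u+6$. The triples
$$(i,\ 3u+1+i,\ 6u+5-2i)\quad(1\le i\le u+1),\qquad (i,\ u+i,\ 8u+6-2i)\quad(u+2\le i\le 2u+1)$$
partition $[1,6u+3]$, and each has sum $x$. For each triple take the theta graph with these three path lengths. These graphs are $x$-sparse, and their cycle lengths cover $[3u+3,x-1]$. Adding a separate cycle for each length in $[3,3u+2]$ brings the total rank to $7u+2\le7x/9$.

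Let $M=\lceil\sqrt x\rceil$. For each $1\le j\le x/(4M)$, join two new vertices by $M+4$ internally disjoint paths, of lengths
$$(2j-1)M,\quad x-(2j-1)M,\quad 2jM,\quad x-2jM,\qquad x,\ x+1,\ \dots,\ x+M-1.$$
Any $h$ of these paths have total length at least $(h-2)x$, so this graph is $x$-sparse. It has rank $M+3$, and it has all cycle lengths in $[x+a,x+a+M-1]$ whenever $a$ is one of the first four path lengths. As $j$ varies, these intervals cover all but $O(\sqrt x)$ elements of $[x,2x]$, and we supply the missing lengths by separate cycles. Altogether $R(x)\le(\frac79+\frac14)x+O(\sqrt x)=\frac{37}{36}x+O(\sqrt x)$.
\end{proof}

The next lemma shows that the ratio $\kappa$ can be approached for every large $x$, and with subdivisions of one fixed graph. Adding separate cycles of the lengths below $\eta x$ shows in particular that $R(x)/x\to\kappa$.

\begin{lem}\label{lem:gadgets}
For every $0<\eta\le1/100$ there is a connected graph $\Gamma$, with all degrees in $\{2,3\}$, such that for all large integers $x$ there are $x$-sparse subdivisions $\Gamma_1,\dots,\Gamma_N$ of $\Gamma$ with the following properties.
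\begin{enumerate}
\item Each $\Gamma_i$ has $O_\eta(x)$ vertices, and replaces every edge of $\Gamma$ by a path of length at least $5$;
\item $[\eta x,2x]\subseteq\bigcup_i\LL(\Gamma_i)$;
\item $N\,r(\Gamma)\le(\kappa+6\eta)x$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an integer $y\ge2\eta^{-3}$ with $R(y)\le(\kappa+\eta)y$. Take a $y$-sparse graph of rank $R(y)$ that is a union of cycles of lengths $3,\dots,2y$, and make it connected, without changing its rank, by adding links of length $y$. Call the edges of this graph \emph{old}. Replace each vertex of degree $j>3$ by a path on $j$ vertices, each of which takes over one old edge. The result is $\Gamma$, and $r(\Gamma)=R(y)$.

Let $\omega(e)=1$ for old edges and $\omega(e)=0$ for the others. For each $\ell\in[3,2y]$ there is a cycle $C_\ell\subseteq\Gamma$ of weight $\ell$. Contracting the new paths does not decrease $\ex$ of any subgraph, so
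\begin{equation}\label{eq:omega}
\omega(E(J))\ge y\ex(J)\qquad\text{for all }J\subseteq\Gamma.
\end{equation}

In the rest of the proof $x\to\infty$. Let $\lambda$ be a uniformly random integer in $[x/y,(1+\eta)x/y]$. For $e\in E(\Gamma)$, let $\xi_e$ be a uniformly random integer in $[\sqrt x,2\sqrt x]$, with all choices independent. Replace each edge $e$ by a path of length $\lambda\omega(e)+\xi_e$. Every outcome has Property 1, and is $x$-sparse by \eqref{eq:omega}. The cycle $C_\ell$ gets length $Z_\ell=\lambda\ell+\Xi_\ell$, where $\Xi_\ell=\sum_{e\in C_\ell}\xi_e$. Since $0<\Xi_\ell<x/y$, the numbers $Z_\ell$ are distinct.

Fix $z\in[\eta x,2x]$ and put $u=zy/x\in[\eta y,2y]$. There are at least $\eta u/(1+\eta)-2$ integers $\ell$ with $u/(1+\eta)\le\ell\le u-1$, and they all lie in $[3,2y]$. For each of them, $(z-\Xi_\ell)/\ell$ always lies between $x/y$ and $(1+\eta)x/y$, and it is an integer with probability $(1+o(1))/\ell\ge(1-o(1))/u$. Hence, uniformly in $z$,
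$$\pr\big(z\in\{Z_3,\dots,Z_{2y}\}\big)\ge(1-o(1))\frac{y}{\eta x}\Big(\frac{\eta}{1+\eta}-\frac2u\Big)\ge(1-3\eta)\frac yx.$$
If $\ell\ne\ell'$, then $C_{\ell'}$ has an edge $e$ outside $C_\ell$. Revealing $\xi_e$ last shows that, for all $z,z'$,
$$\pr(Z_\ell=z,\ Z_{\ell'}=z')\le\pr(Z_\ell=z)\cdot O(x^{-1/2})=O(x^{-3/2}).$$

Consider the hypergraph on $[\eta x,2x]$ whose edges are the possible nonempty values of $\{Z_3,\dots,Z_{2y}\}\cap[\eta x,2x]$. Weight each edge by $x/((1-3\eta)y)$ times its probability. Every vertex is covered with weight at least $1$, and every pair with weight $O(x^{-1/2})$. Theorem \ref{thm:nibble} gives a cover by $N\le\frac{(1+\eta)x}{(1-3\eta)y}$ edges, and we take one subdivision realising each of them. Finally, $(1+\eta)(\kappa+\eta)/(1-3\eta)\le\kappa+6\eta$.
\end{proof}

\section{The constructed pancyclic subgraph}\label{sec:construct}

We build the graph $H$ in five steps. The first four produce a block that contains all short cycles and supplies the highest binary digits of the long cycle lengths. The last step supplies the other digits. It adapts the construction for $K_n$ in \cite{GKW}, with the shortcuts separated by connecting paths as in \cite{AK}.

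Fix $0<\eta\le1/100$ and let $\Gamma$ be given by Lemma \ref{lem:gadgets}. Put $s:=2(v(\Gamma)+e(\Gamma))$, fix an even integer $t\ge40s/\eta$, and let $\chi:=st$ and $\theta:=1-2^{-\chi}$. Choose an integer $L\ge t$ such that
\begin{equation}\label{eq:L}
\ee\, tL^2\,\theta^{L/\chi-3}\le1.
\end{equation}
By Theorem \ref{thm:girth}, fix a bipartite graph $I_0$ with degrees $s$ and $t$ and girth greater than $2L$. Let $x=x(n)$ be an integer with $x_0\le x=o(\log n)$, where $x_0=x_0(\eta)$ is a large constant, and let $n$ be large. Implied constants may depend on $\eta$.

Take disjoint copies of the graphs $\Gamma_1,\dots,\Gamma_N$ from Lemma \ref{lem:gadgets}, and call them \emph{gadgets}. By repeating boundedly many of them, we may assume that $N$ is a multiple of the number of vertices of degree $s$ in $I_0$, and that $N\,r(\Gamma)\le(\kappa+7\eta)x$. Set
$$w:=sN/t,\qquad k:=(s-1)N,\qquad Q:=\lfloor 0.6\,n/2^k\rfloor.$$
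Since $N\le2x$, we have $w\le\eta x/20$, $3\le k=O(x)$ and $Q=n^{1-o(1)}$.

\begin{enumerate}
\item \emph{Ports.} Partition the vertices of each gadget into $s/2$ paths. To do so, take a path on three vertices centred at each vertex of $\Gamma$, and take what remains of each subdivided edge. Each of these paths has at least two vertices. Their $s$ ends are the \emph{ports} of the gadget, and each port has degree two in it.

\item \emph{Lines and wires.} Let $I$ be a disjoint union of copies of $I_0$ with $N$ vertices of degree $s$, which we identify with the gadgets. For each of its $w$ vertices of degree $t$ create a \emph{line}, which is a path on $t+2$ new vertices, drawn from left to right. The $t$ internal vertices of a line are its \emph{points}.

Colour the gadgets greedily with $1,\dots,\chi$ so that gadgets with a common neighbour in $I$ have different colours. For each edge of $I$ add a link, called a \emph{wire}, from a port of the corresponding gadget to a point of the corresponding line. Use every port and every point once, and do this so that along each line the colours of the attached gadgets increase from left to right.

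At each gadget, one wire is the \emph{parity wire} and has length $x$. The other $k$ wires are the \emph{digit wires}. They have lengths $x+2^jQ$ for $j=0,\dots,k-1$, in any order.

\item \emph{Tracks.} List the ends of the lines as $u_1,\dots,u_{2w}$. Add new vertices $a_i,b_i$ for $1\le i\le 2w$. Add links of length $x$ from $u_i$ to $a_i$ and to $b_i$ for all $i$, and from $a_i$ to $a_{i+1}$ and from $b_i$ to $b_{i+1}$ for $i<2w$. Put $a:=a_{2w}$ and $b:=b_{2w}$, and call the graph built so far $B_0$. It has maximum degree three, and
$$\ex(B_0)\le N(r(\Gamma)-1)-w+sN-4w+8w=N\,r(\Gamma)+k+3w.$$

The vertices of $B_0$ can be partitioned into at most $15w$ paths, two of which are the single vertices $a$ and $b$. To see this, take the paths of Step 1, all wires, and on each line the edges joining points $2j-1$ and $2j$ for $1\le j\le t/2$. These form disjoint cycles covering the gadgets, the wires and the points. Each such cycle traces a closed walk without repeated edges in $I$, so it uses more than $2L\ge t$ of the $tw$ wires. Hence there are at most $w$ cycles, and we delete an edge from each. What remains uncovered is the $6w$ vertices $u_i,a_i,b_i$ and the interiors of fewer than $8w$ links.

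\item \emph{The block.} Let $q:=\lceil x^{2/3}\rceil$. Form a \emph{ladder} from two new paths, each with vertices indexed by $-q+1,\dots,q$. Join the two vertices of index $-i$ by a link of length $x+q-i$ for $0\le i<q$, and the two of index $j$ by a link of length $x+(q-2)j$ for $1\le j\le q$. The rungs at $-i$ and $j$ lie on a cycle of length $2x+q+i+qj$, so the ladder has all cycle lengths in $[2x+2q,x^{4/3}]$. It has $O(x^2)$ vertices and $\ex=2q-2$. It also has a Hamilton path, which crosses the rungs in alternating directions.

Add a separate cycle of every length $\ell$ with $3\le\ell<\eta x$ or $2x<\ell<2x+2q$. The graph $B_0$, the ladder and these cycles are now partitioned into at most $15w+1+\eta x+2q$ paths. Order these paths with $a$ first and $b$ last, and join them end to end by links of length $x$. The resulting graph $B$ has a Hamilton path from $a$ to $b$, and
\begin{equation}\label{eq:B}
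[3,x^{4/3}]\subseteq\LL(B),\qquad v(B)=(2^k-1)Q+O(x^2).
\end{equation}
Moreover,
\begin{equation}\label{eq:exB}
\ex(B)\le N\,r(\Gamma)+k+18w+\eta x+4q\le k+(\kappa+10\eta)x.
\end{equation}

\item \emph{The chain.} Define $K$ by $2Q\le2^K<4Q$. For $0\le j<K$ take a new cycle $C_j$ of length $2^j+2$, with two adjacent vertices as its entry and exit. These are joined in $C_j$ by paths of lengths $1$ and $1+2^j$. The entry and exit of $B$ are $a$ and $b$.

Define $j_1<\dots<j_{h-1}=K$ by
$$j_1:=\lceil4\log_2x\rceil,\qquad j_{i+1}:=\min\{K,\lfloor2^{j_i/2}\rfloor\}.$$
As long as $j_{i+1}<K$ we have $j_{i+1}/4\ge2^{j_i/4}$, and so $h\le\log^*n+1$. Take $h$ disjoint new edges $y_1z_1,\dots,y_hz_h$. In the sequence
$$y_h,\ \dots,\ y_1,\ C_0,\ \dots,\ C_{K-1},\ B,\ z_h$$
insert $z_i$ directly after $C_{j_i-1}$ for each $i<h$. Join the exit of each term to the entry of the next by a link of length $x$, a single vertex being its own entry and exit. This \emph{chain} has a Hamilton path from $y_h$ to $z_h$, of length
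$$M=(2^k-1)Q+2^K+O(\log^2n).$$
Since $k\ge3$, we have $0.59n\le M\le0.83n$. Finally, add a link of length $n-M$ from $z_h$ to $y_h$. The result is $H$.
\end{enumerate}

\begin{lem}\label{lem:H}
The graph $H$ has $n$ vertices, is Hamiltonian and $x$-sparse, has maximum degree at most five, and contains a bare path of length at least $n/10$. Furthermore,
$$0<\ex(H)\le\log_2n+\log^*n+(\kappa+10\eta)x+4.$$
\end{lem}

\begin{proof}
We obtained $H$ from a disjoint union of gadgets, paths and cycles by adding links of length at least $x$, so it is $x$-sparse. The links joining consecutive paths in Step 4 and the links of Step 5 together add at most two to any degree, and without them all degrees are at most three. The last link is the required bare path, and it closes a Hamilton cycle of length $n$.

Step 5 adds $K$ disjoint cycles, $h$ disjoint edges and $K+2h+1$ links, so $\ex(H)=\ex(B)+K+h+1$. Now use \eqref{eq:exB}, $K\le\log_2n-k+2$ and $h\le\log^*n+1$.
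\end{proof}

\section{Finding the subgraph in the random graph}\label{sec:embed}

Give the edges of $K_n$ independent uniform labels in $[0,1]$, and let $G_p\sim G(n,p)$ consist of the edges with label at most $p$. Let $\tau$ be the least $p$ with $\delta(G_p)\ge2$, so that $G_\tau$ is the graph in Theorem \ref{thm:hit}. It is classical (see \cite{Boll}) that with high probability $\tau\ge\log n/n$, and that with high probability $\tau\le p$ if $p$ satisfies \eqref{eq:threshold}. We treat two settings at once:
\begin{itemize}
\item[(a)] $p=\log n/n$ and $G=G_\tau$;
\item[(b)] $2\log n\le np\le n^{1/10}$ and $G=G_p$.
\end{itemize}
In both, with high probability $G_p\subseteq G\subseteq G_{2p}$ and $\delta(G)\ge2$. Write
$$d:=np,\qquad D:=\log n/\log d,$$
and note that $10\le D=o(\log n)$.

\begin{prop}\label{prop:embed}
Fix $0<\eta<1$. Let $H=H(n)$ be a Hamiltonian $(1+\eta)D$-sparse graph on $n$ vertices, with maximum degree at most five, with $0<\ex(H)\le2\log n$, and with a bare path of length at least $n/10$. In either setting, $G$ contains a copy of $H$ with high probability.
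\end{prop}

As $H$ is $2$-connected and is not a cycle, its edges split into at most $6\log n$ maximal bare paths, each with two distinct ends. Call such a path \emph{long} if its length is at least $11D$. Let $F$ be obtained from $H$ by deleting the interiors of the long paths. Then $v(F)\le\log^2n$ and $r(F)\le3\log n$. We prove the proposition in four steps, embedding first $F$ and then the long paths.

\subsection*{Step 1}

Let $p_0:=p/\log d$ and $d_0:=np_0\ge\log n/\log\log n$.

\begin{lem}\label{lem:core}
With high probability $G_{p_0}$ contains a copy of $F$.
\end{lem}

\begin{proof}
Let $X$ count the injections $V(F)\to[n]$ that embed $F$ in $G_{p_0}$. Regard $V(F)$ as a subset of $[n]$, and let $\varphi$ be a uniformly random injection. Then
$$\frac{\E X^2}{(\E X)^2}=\E\,p_0^{-|E(F)\cap E(\varphi(F))|}\le\sum_J p_0^{-e(J)}\,\pr(\varphi(J)\subseteq F),$$
where $J$ ranges over the subgraphs of $F$ without isolated vertices, including the empty one. Let $\emb(J)$ be the number of embeddings of $J$ in $F$. We have $\pr(\varphi(J)\subseteq F)\le\emb(J)(2/n)^{v(J)}$, and $\emb(J)$ is at most the product of its values on the components of $J$. The ratio above is therefore at most $\exp(\Sigma)$, where
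$$\Sigma:=\sum_{J\subseteq F\text{ connected},\ e(J)\ge1}\emb(J)\,2^{v(J)}\,n^{\ex(J)}\,d_0^{-e(J)}.$$
By Chebyshev's inequality it suffices to show that $\Sigma=o(1)$.

A vertex of $F$ lies in at most $25^j$ connected subgraphs with $j$ edges. Each of these has at most $5^j$ embeddings in $F$ once the image of one vertex is fixed. Below, $C$ denotes an absolute constant. The trees contribute at most $v(F)^2n^{-1}\sum_{j\ge1}(C/d_0)^j=o(1)$ to $\Sigma$.

Choose a set $Z$ of at most $3\log n$ vertices meeting every cycle of $F$. If $J$ is not a tree, then both $J$ and its image meet $Z$. So the sum of $\emb(J)2^{v(J)}$ over such $J$ with $j$ edges is at most $C^j\log^2n$. The graphs with $\ex(J)=0$ thus contribute at most $\log^2n\sum_{j\ge3}(C/d_0)^j=o(1)$. If $\ex(J)\ge1$, then sparsity gives $j\ge D$ and $n^{\ex(J)}\le d^{j/(1+\eta)}$. These graphs contribute at most
$$\log^2n\sum_{j\ge D}\big(Cd^{1/(1+\eta)}/d_0\big)^j\le\log^2n\sum_{j\ge D}d^{-\eta j/3}=O(n^{-\eta/3}\log^2n)=o(1).$$
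\end{proof}

\subsection*{Step 2}

As is usual near the Hamiltonicity threshold, vertices of low degree need separate treatment. Call a vertex \emph{small} if its degree in $G_p$ is less than $d/100$. Let $m:=\lceil nd^{-3/4}\rceil$.

\begin{lem}\label{lem:props}
With high probability the following hold.
\begin{itemize}
\item[(P1)] $G_p$ is $m$-joined.
\item[(P2)] Every set $U$ of at most $n/\sqrt d$ vertices spans at most $d^{3/4}|U|$ edges of $G_p$.
\item[(P3)] There are at most $n^{0.2}$ small vertices, and no two are within distance four in $G_{2p}$.
\item[(P4)] $G_p$ contains a copy of $F$ such that no small vertex lies in the copy or is adjacent to it in $G_{2p}$, and every vertex has at most $d/500$ $G_p$-neighbours in the copy.
\end{itemize}
\end{lem}

\begin{proof}
Property (P1) fails with probability at most $\binom nm^2(1-p)^{m^2}\le(\ee^2d^{3/2}\exp(-d^{1/4}))^m=o(1)$. Property (P2) fails with probability at most
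$$\sum_{1\le u\le n/\sqrt d}\Big[\frac{\ee n}{u}\Big(\frac{\ee ud^{1/4}}{n}\Big)^{d^{3/4}}\Big]^u\le\sum_{u\ge1}\Big[\ee^2d^{1/4}\big(\ee d^{-1/4}\big)^{d^{3/4}-1}\Big]^u=o(1).$$

A binomial variable with mean $(1-o(1))d$ is less than $d/100$ with probability at most
\begin{equation}\label{eq:small}
\exp\big(-(0.99-0.01\log100-o(1))d\big)\le\ee^{-0.9d}.
\end{equation}
In setting (b) there are thus, with high probability, no small vertices. In setting (a) their expected number is at most $n^{0.1}$, and the expected number of paths of length at most four in $G_{2p}$ with two small ends is $O(nd^4\cdot n^{-1.8})=o(1)$. This gives (P3).

For (P4), reveal $G_{p_0}$. Its maximum degree exceeds $d/1000$ with probability at most $n(1000\ee/\log d)^{d/1000}=o(1)$. Assume that it does not, and fix a copy of $F$ using Lemma \ref{lem:core}. The remaining labels are independent and uniform in $(p_0,1]$. So each remaining pair lies in $G_p$ with probability $(1-o(1))p\le p$, and in $G_{2p}$ with probability at most $2p$. The probability that a given vertex gains $d/1000$ further $G_p$-neighbours in the copy is at most $(1000\ee\,v(F)/n)^{d/1000}=o(1/n)$. Also, \eqref{eq:small} still bounds the probability that a given vertex is small, even if we condition on one more label. The expected number of small vertices in the copy or adjacent to it is therefore at most $v(F)\cdot3d\cdot\ee^{-0.9d}=o(1)$.
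\end{proof}

From now on we assume (P1)--(P4), $G_p\subseteq G\subseteq G_{2p}$ and $\delta(G)\ge2$, and we identify $F$ with its copy.

\subsection*{Step 3}

Let $v_1,\dots,v_g$ be the small vertices, and choose two neighbours $v_i^-,v_i^+$ of each $v_i$ in $G$. By (P3) and (P4), these neighbours are not small, the triples $\{v_i^-,v_i,v_i^+\}$ are disjoint from each other and from $F$, and no vertex has neighbours in two triples. Let $G':=G_p-\{v_1,\dots,v_g\}$ and $\Delta:=\lfloor d^{1/5}\rfloor$. Let $S_0$ be the edgeless graph on $V(F)\cup\{v_i^-,v_i^+:1\le i\le g\}$.

We claim that $S_0$ is $(\Delta,m)$-extendable in $G'$. Every vertex of $G'$ has at least $d/100-d/500-3\ge d/200$ neighbours in $V(G')\setminus V(S_0)$. Suppose that $1\le|U|\le2m$ and that $Y:=N'_{G'}(U)\setminus V(S_0)$ has fewer than $\Delta|U|$ vertices. Then $|U\cup Y|\le(\Delta+1)|U|\le n/\sqrt d$, while $U\cup Y$ spans at least $d|U|/400>d^{3/4}(\Delta+1)|U|$ edges. This contradicts (P2) and proves the claim.

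Let $P^*$ be a longest bare path of $H$, with ends $y$ and $z$. Starting from $S_0$, apply Theorem \ref{thm:extend} repeatedly in $G'$ to embed every long path other than $P^*$, with its prescribed ends and length. Then put $v_0^+:=y$, and in the same way join $v_{i-1}^+$ to $v_i^-$ by a path of length $\lceil11D\rceil$ for $1\le i\le g$.

The hypotheses hold at each application. Indeed, $G'$ is $m$-joined by (P1), and
$$2\lceil\log(2m)/\log(\Delta-1)\rceil+1\le(10+o(1))D+3\le11D.$$
All degrees in the growing subgraph are at most five. It never has more than $0.9n+o(n)$ vertices, whereas $v(G')-10\Delta m=n-o(n)$. Let $S$ be the final $(\Delta,m)$-extendable subgraph.

\subsection*{Step 4}

Let $G''$ be the subgraph of $G'$ induced by $(V(G')\setminus V(S))\cup\{v_g^+,z\}$. It has $n''\ge n/11$ vertices. Let $C$ be the constant in Theorem \ref{thm:ham}, and let $U\subseteq V(G'')$. If $|U|\le2m$, the extendability of $S$ gives $|N_{G''}(U)|\ge(\Delta-6)|U|\ge C|U|$. If $2m<|U|<n''/(2C)$, then (P1) gives $|N_{G''}(U)|\ge n''-|U|-m\ge C|U|$. The other hypothesis of Theorem \ref{thm:ham} also follows from (P1), as $m=o(n)$.

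Hence $G''$ has a Hamilton path from $v_g^+$ to $z$. Together with the paths $v_i^-v_iv_i^+$ and the connecting paths of Step 3, it forms a $y$--$z$ path in $G$. The interior of this path consists of exactly the vertices not used for the rest of $H$, so it has the same length as $P^*$. This completes the proof of Proposition \ref{prop:embed}. \qed

\section{Proof of Theorems \ref{thm:hit} and \ref{thm:all}}\label{sec:proof}

We return to the graph $H$ and the notation of Section \ref{sec:construct}. The key to its pancyclicity is that the digit wires can be used independently of each other, whatever the internal structure of the gadgets.

\begin{lem}\label{lem:route}
For every set $A$ of digit wires, $B_0$ has an $a$--$b$ path that uses all wires in $A$ and no other digit wire.
\end{lem}

\begin{proof}
We first find a nonempty system of disjoint paths, made of gadget edges, wires and line edges, which uses exactly the digit wires in $A$ and in which every end of a path is an end of a line. If $A$ is empty, a single line will do, so suppose that it is not.

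Declare the wires in $A$ \emph{active}. At each gadget, activate the parity wire if this is needed to make the number of active wires there even. Call the ports and points on active wires active too. A spanning tree of a gadget has a subforest whose vertices of odd degree are exactly the active ports. Ports have degree two in the gadget and all other degrees are at most three, so this forest consists of disjoint paths that pair up the active ports. Fix these paths in every gadget. Together with the active wires, they match up the active points. Matched points are attached to the same gadget, and so lie on different lines.

The active points cut each line into consecutive \emph{segments}. On each line we will keep either all odd-numbered or all even-numbered segments. Either way, each active point is an end of exactly one kept segment. So the kept segments, the active wires and the fixed paths form a disjoint union of cycles and of paths that end at ends of lines. We show that the choices can be made so that no cycle appears.

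Make them uniformly and independently. Define a \emph{route} to be a sequence of $L$ directed segments, each running between two active points, in which the last point of each segment is matched to the first point of the next. Going around a cycle, repeatedly if necessary, would give a route with all its segments kept. A route traces a non-backtracking walk of length $2L$ in $I$. By the girth assumption its $L$ lines are distinct, so all its segments are kept with probability $2^{-L}$.

We now count the routes with a segment on a given line. There are at most $L\cdot2t$ choices for this directed segment and its position in the route. The route is then determined by the directions, left or right, of its other $L-1$ segments. No $\chi$ consecutive segments can all point right: the colour of the attached gadget increases along each such segment, and it is unchanged on passing to the matched point. The other $L-1$ positions contain at least $L/\chi-3$ disjoint blocks of $\chi$ consecutive positions. The number of routes in question is therefore at most
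$$2tL\cdot2^{L-1}\theta^{L/\chi-3}.$$
So each route shares a line with at most $tL^2\,2^L\theta^{L/\chi-3}$ routes, itself included. By \eqref{eq:L} and the local lemma, some choice keeps no route in its entirety. This choice gives the required system of paths.

It remains to merge the paths using the tracks. We proceed in rounds $i=1,\dots,2w$, maintaining a nonempty system of disjoint paths whose ends after round $i$ lie in $\{a_i,b_i\}\cup\{u_j:j>i\}$. In round $i$, first extend any end at $a_{i-1}$ to $a_i$, and any end at $b_{i-1}$ to $b_i$. If $u_i$ is not an end, the round is over. Suppose that $u_i$ is an end of a path $P$. If one of $a_i,b_i$ is unused, extend $P$ from $u_i$ to it. Otherwise both are ends of paths, and at least one of them is not an end of $P$. Join $u_i$ to that one, thereby merging two different paths. After the last round all ends lie in $\{a,b\}$, so the system is a single $a$--$b$ path.
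\end{proof}

\begin{lem}\label{lem:pan}
The graph $H$ has a cycle of every length in $[3,n]$.
\end{lem}

\begin{proof}
We cover $[3,n]$ by three overlapping ranges.
\begin{itemize}
\item The lengths in $[3,x^{4/3}]$ occur in $B$, by \eqref{eq:B}.

\item For $i<h$, follow the chain from $y_i$ to $z_i$ and return by the edge $z_iy_i$. The shortest such cycle has length $(2i+j_i-1)x+j_i+1\le4xj_i$, since $i\le j_i$. By choosing a side of each of $C_0,\dots,C_{j_i-1}$, we can add any integer in $[0,2^{j_i}-1]$ to this length. Hence $[4xj_i,2^{j_i}]\subseteq\LL(H)$. As $x$ is large, $4xj_1\le x^{4/3}$ and $4xj_{i+1}\le4x\,2^{j_i/2}\le2^{j_i}$. We thus obtain all lengths from $x^{4/3}$ to $2^K$.

\item For each $0\le i<2^k$, apply Lemma \ref{lem:route} to the digit wires given by the binary expansion of $i$. This yields an $a$--$b$ path in $B$ of length $iQ+O(x^2)$. There is also a Hamilton $a$--$b$ path in $B$, of length $(2^k-1)Q+O(x^2)$. Consecutive lengths of $a$--$b$ paths in $B$ therefore differ by at most $Q+O(x^2)\le2^K$. The cycles $C_0,\dots,C_{K-1}$ let us add any integer in $[0,2^K-1]$. So the chain has $y_h$--$z_h$ paths of all lengths in $[\beta,M]$, for some $\beta=O(\log^2n)$.

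Closing these paths with the edge $y_hz_h$ gives the lengths in $[\beta+1,M+1]$. Closing them with the last link gives those in $[n-M+\beta,n]$. Since $\beta<2^K$ and $M\ge0.59n$, these two intervals cover $[2^K,n]$.\qedhere
\end{itemize}
\end{proof}

The lower bound refines the cycle count behind \eqref{eq:bondy}, by working modulo the cycle space of the union of the short cycles.

\begin{lem}\label{lem:lower}
Fix $0<\eta<1/2$ and let $x=\lfloor(1-\eta)D\rfloor$. In settings (a) and (b), with high probability
$$\pex(G)\ge\log_2n+R(x)-2\log_2x-4.$$
\end{lem}

\begin{proof}
We first show that, with high probability, every subgraph of $G_{2p}$ on at most $\log^2n$ vertices is $x$-sparse. Otherwise there is a subgraph with $v\le\log^2n$ vertices and $v+j<xj$ edges, for some $j\ge1$. For given $v$ and $j$, the expected number of these is at most
$$\binom nv\binom{\binom v2}{v+j}(2p)^{v+j}\le(\ee^2d)^{v+j}\Big(\frac vn\Big)^j\le\Big(\frac{(\ee^2d)^x\log^2n}{n}\Big)^j\le n^{-\eta j/2},$$
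because $(\ee^2d)^x\le n^{1-\eta+o(1)}$. The sum over $v$ and $j$ is $o(1)$.

Assume that this holds and that $G\subseteq G_{2p}$. Let $H'$ be any spanning pancyclic subgraph of $G$, and let $F\subseteq H'$ be a union of cycles of lengths $3,\dots,2x$. Then $v(F)\le e(F)<3x^2\le\log^2n$. So $F$ is $x$-sparse, and $r(F)\ge R(x)$.

Restriction to $E(H')\setminus E(F)$ is a linear map on the cycle space of $H'$, and its kernel is the cycle space of $F$. It therefore takes $2^{r(H')-r(F)}$ values. Cycles with the same restriction have at most $e(F)+1\le3x^2$ different lengths. Since $r(H')=\ex(H')+1$, we get
$$n-2\le3x^2\cdot2^{\ex(H')+1-R(x)},$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:hit} and \ref{thm:all}]
Fix $0<\eta\le1/100$, and consider setting (a) or (b). Build $H$ with $x=\max\{x_0,\lceil(1+\eta)D\rceil\}$. By Lemma \ref{lem:H} it satisfies the hypotheses of Proposition \ref{prop:embed}, and by Lemma \ref{lem:pan} it is pancyclic. So $\pex(G)\le\ex(H)$ with high probability. In the other direction, apply Lemma \ref{lem:lower} together with the bound $R(x)-2\log_2x\ge(\kappa-\eta)x-O_\eta(1)$, which holds for all $x\ge2$. We conclude that, with high probability,
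\begin{equation}\label{eq:final}
(\kappa-3\eta)D-O_\eta(1)\le\pex(G)-\log_2n\le(\kappa+12\eta)D+\log^*n+O_\eta(1).
\end{equation}
In setting (a) we have $D=\log n/\log\log n$. As $\eta$ is arbitrary, this proves Theorem \ref{thm:hit}.

For Theorem \ref{thm:all}, by passing to subsequences we may assume that $p$ stays in one of three ranges. If $2\log n\le np\le n^{1/10}$, then the assertion is \eqref{eq:final} with $\eta$ small enough. If $np<2\log n$ and \eqref{eq:threshold} holds, then $G_\tau\subseteq G_p\subseteq G_{2\log n/n}$ with high probability. Adding edges cannot increase $\pex$, and $\log(np)=(1+o(1))\log\log n$, so both bounds follow from \eqref{eq:final} for the two outer graphs. Finally, if $np>n^{1/10}$, then $\log n/\log(np)<10$. The lower bound follows from \eqref{eq:bondy}, and the upper bound follows by monotonicity from the case $np=n^{1/10}$.
\end{proof}

\end{document}
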